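\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pos}{\mathrm{PosSLP}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The exact complexity of the Perron--Frobenius eigenproblem\\ for nonnegative polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Perron eigenvalue and eigenvector of a weakly irreducible nonnegative tensor, to relative accuracy $\varepsilon$, with a number of arithmetic operations that is polynomial in the size and in $\log\log(1/\varepsilon)$, whatever the spectral gap. We deduce that the exact eigenproblem is polynomial time equivalent to PosSLP, the sign problem for arithmetic circuits. Approximating the eigenvector within a constant factor is already as hard.
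\end{abstract}

\section{Introduction}

Let $P=(P_1,\ldots,P_n)$, $n\ge2$, where each $P_i$ is a homogeneous polynomial of degree $d\ge1$ with nonnegative coefficients. Let $m$ be the total number of monomials, and put $[n]=\{1,\ldots,n\}$. The map $P$ is \emph{weakly irreducible} if the di-graph with an arc $i\to j$ whenever $x_j$ appears in $P_i$ is strongly connected. Extending results of \cite{Lim,CPZ}, Friedland, Gaubert and Han \cite[Theorem 4.1]{FGH} proved that the system
\begin{equation}\label{eig}
P_i(u)=\lambda u_i^d,\qquad i\in[n],
\end{equation}
then has a solution $u>0$, unique up to scaling. The number $\lambda$ is the spectral radius of the associated tensor. Under a primitivity condition they showed that the power algorithm converges to $u$, at a rate given by the spectral gap of the linearization at $u$.

How hard is it to compute $(\lambda,u)$? The spectral gap can be as small as $\exp(-2^{\Omega(n)})$, even for $d=2$ and coefficients in $\{\frac12,1\}$; see \S\ref{sec-ex}. Newton type methods \cite{NQ,LGL} converge quadratically in the limit, but this gives no bound on the time needed to enter the quadratic regime. Convex programming approximates $\lambda$ in time polynomial in $\log(1/\varepsilon)$ \cite{FG}; see \cite{PS} for a recent fast algorithm in the case of matrix norms. That accuracy is not enough to locate $u$ or to compare $\lambda$ with a given rational number, since both tasks may need exponentially many digits. For exact questions, the best upper bound we know of in the literature is the generic one given by the existential theory of the reals.

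Our main result is an algorithm that does not depend on the gap. We count the operations $+,-,\times,/$ and comparisons of real numbers, with the constants $0,1$. Exponents are written in binary, and $\dist$ is Hilbert's projective metric.

\begin{theo}\label{main}
Let $P$ be weakly irreducible, with nonzero coefficients in $[\kappa^{-1},\kappa]$, $\kappa\ge4$, and let $0<\varepsilon\le\frac14$. A deterministic algorithm finds $\tilde\lambda$ and $x>0$ such that
\[
|\tilde\lambda/\lambda-1|\le\varepsilon,\qquad \dist(x,u)\le\varepsilon,
\]
with a number of operations polynomial in
\[
L:=n+m+\log d+\log\log\kappa+\log\log(1/\varepsilon).
\]
\end{theo}

Already a square root requires $\Omega(\log\log(1/\varepsilon))$ operations \cite{BMST}. For $d=1$, bounds of this type for the eigenvalue follow from univariate root finding \cite{Ren}. For $d\ge2$ the characteristic polynomial has exponential degree, and that route is closed.

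Theorem~\ref{main} determines the complexity of the eigenproblem in the Turing model. The problem $\Pos$ asks whether a straight-line program, which starts from $1$ and uses $+,-,\times$, computes a positive integer. It lies in the counting hierarchy \cite{ABKM}, and it is not known to lie in P.

\begin{theo}\label{exact}
Given a weakly irreducible $P$ with rational coefficients, a rational number $r$ and indices $i,j$, the signs of $\lambda-r$ and of $u_i/u_j-r$ can be found in polynomial time with an oracle for $\Pos$. Conversely, $\Pos$ reduces in polynomial time to each of the following problems, with $d=2$ and coefficients in $\{\frac12,1,\frac32\}$:
\begin{enumerate}
\item decide whether $\lambda>1$;
\item distinguish $u_i/u_j\ge2$ from $u_i/u_j\le\frac12$.
\end{enumerate}
\end{theo}

Thus the Perron vector of a nonnegative tensor can be approximated in polynomial time, in Hilbert's metric, if and only if $\Pos\in\mathrm P$.

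The closest earlier result is due to Etessami, Stewart and Yannakakis \cite{ESY}. They proved the analogous equivalence for extinction probabilities of branching processes, where Newton's method becomes quadratic after polynomially many steps. Here the condition number may be doubly exponential, and we use Newton's method only on blocks of variables that the algorithm discovers. Inside a block the equations are solved to very high accuracy. An affine change of variables then turns the interaction between blocks into a convex program for which polynomially many digits suffice, and its solution shows which blocks to merge. We borrow two classical ideas: aggregation of nearly decomposable Markov chains \cite{Mey}, and making combinatorial progress from an approximate solution \cite{Tar}. Our hardness proof adapts the two-rail encoding of circuits from \cite{EY}.

In \S\ref{sec-pre} we prove estimates for Markov generators and for Newton's method. Theorem~\ref{main} is proved in \S\ref{sec-main} and extended to singular vectors of multilinear forms in \S\ref{sec-ext}. Theorem~\ref{exact} is proved in \S\ref{sec-comp}. An example and some remarks are in \S\ref{sec-ex}.

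\section{Markov generators and Newton's method}\label{sec-pre}

Dividing $P$ by $m\kappa$, we assume in \S\S\ref{sec-pre}--\ref{sec-main} that its coefficients have sum at most $1$. We use the coordinates $y=d\log x$, and put $y^*=d\log u$ and $\osc y=\max_i y_i-\min_i y_i$.

A monomial $e$ of $P_i$ has a \emph{tail} $i(e)=i$, a coefficient $c_e>0$ and an exponent vector $d\alpha_e$, where $\alpha_e$ is a probability vector. Put
\[
w_e(y)=c_e\exp\big(\langle\alpha_e,y\rangle-y_{i(e)}\big),\qquad
H_i(y)=\sum_{i(e)=i}w_e(y)=\frac{P_i(x)}{x_i^d}.
\]
Then \eqref{eig} reads $H_i(y^*)=\lambda$. Each $H_i$ is convex, is invariant under adding a constant to $y$, and is nondecreasing in $y_j$ for $j\ne i$. The Jacobian $Q(y)$ of $H$ is a Markov generator: its rows sum to zero, and $q_{ij}=\sum_{i(e)=i}w_e\alpha_{ej}\ge0$ for $j\neq i$. The Collatz--Wielandt formula \cite[Corollary 4.2]{FGH} gives
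\begin{equation}\label{cw}
\lambda\le\max_iH_i(y)\quad\text{for all }y.
\end{equation}
In particular $\lambda\le1$.

For an irreducible generator $Q$ with stationary probability vector $\pi$, put
\[
\|f\|_\pi=\sum_i\pi_i|f_i|,\qquad \cE(v)=\sum_{i\ne j}\pi_iq_{ij}(v_j-v_i)^2 .
\]
Its \emph{bottleneck} $\theta$ is the largest number such that the pairs $(i,j)$ with $\pi_iq_{ij}\ge\theta$ form a connected undirected graph. For a single state, $\theta=\infty$.

\begin{lemma}\label{markov}
Let $Q$ be a Markov generator on at most $n$ states.
\begin{enumerate}
\item[(a)] If $Q$ is irreducible, then $\osc v\le\frac n\theta\|Qv\|_\pi$ and $\cE(v)\le\frac n\theta\|Qv\|_\pi^2$.
\item[(b)] Let $\omega>0$ be a row vector. Suppose that the pairs with $\omega_iq_{ij}\ge\tau$ form a connected graph, and that $\|\omega Q\|_1\le\tau/(4n)$. Then $Q$ is irreducible, and the ratios $\pi_i/\omega_i$ are within a factor $2$ of each other.
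\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Cauchy--Schwarz inequality along a path gives $\theta(\osc v)^2/n\le\cE(v)$. By stationarity, $\cE(v)=-2\sum_i\pi_i(v_i-c)(Qv)_i$ for every constant $c$. Taking for $c$ the midpoint of the range of $v$ gives $\cE(v)\le\osc v\,\|Qv\|_\pi$. Both claims follow.

(b) Let $(g_i\omega_i)$ be any nonnegative stationary vector, scaled so that $\max g_i=1$. Expanding the square and using stationarity, we get
\[
\frac{\tau(\osc g)^2}{n}\le\sum_{i\ne j}\omega_iq_{ij}(g_i-g_j)^2=\sum_j(\omega Q)_jg_j^2\le\frac{\tau}{4n}.
\]
Hence $\min g_i\ge\frac12$. Since every nonzero nonnegative stationary vector is positive, $Q$ is irreducible.
\end{proof}

A monomial is \emph{internal} to $C\subseteq[n]$ if its tail and the support of $\alpha_e$ lie in $C$. Keeping only these monomials defines $H^C$ and $Q^C$ on $\R^C$. We call $C$ \emph{connected} if $Q^C$ is irreducible; singletons are connected. For such $C$, let $\pi^C(y)$ and $\theta^C(y)$ be the stationary vector and the bottleneck of $Q^C(y)$, and put
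\[
\bar H^C(y)=\sum_{i\in C}\pi_i^C(y)H_i^C(y).
\]

\begin{lemma}\label{basic}
Let $C$ be connected, and let $y,y'\in\R^C$.
\begin{enumerate}
\item[(a)] $\bar H^C(y)\le\sum_i\pi^C_i(y)H_i^C(y')$.
\item[(b)] If $H^C(y)\le B$ with $B\ge1$, then $\osc y\le nd^n\log(B/\min_e c_e)$.
\item[(c)] Let $s=\osc(y'-y)$. From $y$ to $y'$, the rates, the entries of $\pi^C$ and the bottleneck change by factors of at most $e^{s}$, $e^{2ns}$ and $e^{3ns}$ respectively.
\item[(d)] If $v=y'-y$ has $\osc v\le1$, then the remainder $R=H^C(y')-H^C(y)-Q^C(y)v$ satisfies $\|R\|_{\pi}\le\cE(v)$, where $\pi$ and $\cE$ refer to $Q^C(y)$. For every $v$ we have $R\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity gives $R\ge0$, and (a) follows since $\pi^CQ^C=0$. For (b), normalize $\min y_i=0$ and put $\ell=\log(B/\min c_e)$. An arc $i\to j$ coming from $e$ gives $y_j/d\le\langle\alpha_e,y\rangle\le y_i+\ell$. Follow paths from an index where $y$ vanishes. For (c), each $w_e$ changes by a factor of at most $e^s$, and the Markov chain tree formula applies. For (d), use $e^a-1-a\le a^2$ for $|a|\le1$, together with $(\langle\alpha_e,v\rangle-v_i)^2\le\sum_j\alpha_{ej}(v_j-v_i)^2$.
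\end{proof}

For a connected set $C$ with $|C|\ge2$, define the \emph{defect}
\[
\rho(y)=\|H^C(y)-\bar H^C(y)\|_{\pi^C(y)}\big/\theta^C(y).
\]
A \emph{Newton step} replaces $y$ by $y+v$, where $Q^C(y)v=\bar H^C(y)-H^C(y)$ and $v$ has mean zero for $\pi^C(y)$. In terms of the defect, the region of quadratic convergence does not depend on the conditioning.

\begin{lemma}\label{newton}
Suppose that $\rho(y^{(0)})\le1/(100n^2)$. Then the Newton iterates satisfy $\rho(y^{(k)})\le2^{-2^k}$, the numbers $\bar H^C(y^{(k)})$ are nondecreasing, and $\theta^C(y^{(k)})\ge0.9\,\theta^C(y^{(0)})$. The iterates converge to a point $y^{(\infty)}$ at which all the $H^C_i$ are equal, and $\osc(y^{(k)}-y^{(\infty)})\le2n\rho(y^{(k)})$.
\end{lemma}

\begin{proof}
Consider one step from a point with $\rho\le1/(100n^2)$. By Lemma~\ref{markov}(a), $\osc v\le n\rho$ and $\cE(v)\le n\rho^2\theta$. We have $H^C(y+v)=\bar H^C(y)+R$ with $R\ge0$ and $\|R\|_\pi\le n\rho^2\theta$. So $\bar H^C$ does not decrease. By Lemma~\ref{basic}(c), the new defect is at most $2e^{5n^2\rho}n\rho^2\le3n\rho^2$. Hence $3n\rho$ is at least squared at each step, and $\rho$ is at least halved. The remaining claims follow by summing the steps and using Lemma~\ref{basic}(c).
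\end{proof}

We end with our conventions on sizes and rounding. A positive number is \emph{moderate} if it and its inverse are at most $2^{L^{O(1)}}$. It is \emph{controlled} if they are at most $\exp(2^{L^{O(1)}})$. All implied constants are absolute, so bounds of both kinds can be produced by repeated squaring in $L^{O(1)}$ operations.

The algorithm stores $x=e^{y/d}$. Hence $w_e$, $H$, $Q$, stationary vectors and Newton directions are computed exactly. The only inexact operation is to move from $y$ to $y+z$, for a computed vector $z$ whose entries have a moderate bound. The arithmetic-geometric mean gives $e^s$, $|s|\le1$, with error $2^{-N}$ in $(\log N)^{O(1)}$ operations \cite{Bre}. Combining this with repeated squaring, we can land within any prescribed controlled distance $\varepsilon_1$ of $y+z$ at polynomial cost. We choose $\varepsilon_1$ after all other parameters.

At points whose oscillation has a moderate bound, the quantities above have controlled Lipschitz bounds. So rounding changes $\rho$ and $\bar H^C$ by at most a controlled multiple of $\varepsilon_1$ per Newton step. Polynomially many steps therefore reach any prescribed controlled defect, with a negligible loss in the other conclusions of Lemma~\ref{newton}.

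\section{Proof of the main theorem}\label{sec-main}

Fix
\[
\eta=\frac1{1000n^3},\qquad K=\frac{3000\,nmd}{\eta},\qquad\delta=K^{-m-1}.
\]
These numbers are moderate.

Let $C\ne[n]$ be connected, and let $H^C(y)\le2$. By Lemma~\ref{basic}(b), the entries of $\pi^C(y)$ and all the $w_e(y^*)$ are controlled. Some monomial with tail in $C$ is not internal to $C$. Applying Lemma~\ref{basic}(a) with $y'=y^*|_C$, we obtain
\begin{equation}\label{mu}
\bar H^C(y)\le\lambda-\mu
\end{equation}
for a controlled number $\mu\in(0,1)$ that does not depend on $C$ or $y$. We fix such a $\mu$. The weaker bound $\bar H^C(y)\le\lambda$ holds for every $y$.

A \emph{frame} consists of a number $t_0\in[\lambda,1]$, a partition of $[n]$ into at least two connected \emph{classes}, and a \emph{centre} $y^C\in\R^C$ for each class, with one coordinate zero. Writing $\lambda_C=\bar H^C(y^C)$ and $\theta_C=\theta^C(y^C)$, we require that
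\begin{equation}\label{frame}
|H_i^C(y^C)-\lambda_C|\le\mu\quad(i\in C),\qquad t_0-\lambda_C\le\eta\theta_C .
\end{equation}
The singletons form a frame with $t_0=1$. In any frame $H^C(y^C)\le\lambda+\mu\le2$, so \eqref{mu} applies to the centres. In particular, the bounds below do not deteriorate as the algorithm proceeds.

Fix a frame. Let $y^0$ be the concatenation of the centres, let $\pi_i=\pi_i^C(y^C)$ for $i\in C$, and let $\lambda_{\max}=\max_C\lambda_C$. A monomial is \emph{external} if it is internal to no class. For $t>\lambda_{\max}$ put
\[
\sigma_C=t-\lambda_C,\qquad
\Phi_i(z)=\frac{\pi_i}{\sigma_C}\big(H_i(y^0+z)-t\big)\quad(i\in C),\qquad
\beta(t)=\inf_z\max_i\Phi_i(z).
\]
Call $t$ \emph{admissible} if $\lambda_{\max}+\mu\le t\le t_0$. Then $\mu\le\sigma_C\le\min(1,\eta\theta_C)$. By \eqref{mu}, every $t\in[\lambda,t_0]$ is admissible.

We now change variables. On each class write $z=\bar z_C+v$, where $\sum_{i\in C}\pi_iv_i=0$, and put
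\[
\xi_i=\frac{\pi_i}{\sigma_C}\big(Q^C(y^C)v\big)_i .
\]
The map $z\mapsto(\bar z,\xi)$ is a linear bijection onto the space defined by $\sum_{i\in C}\xi_i=0$ for all $C$. We call $(\bar z,\xi)$ the \emph{scaled coordinates} of $z$. Expanding $H^C$ at the centre gives
\begin{equation}\label{expand}
\Phi_i=\xi_i+N_i+X_i-\pi_i+\zeta_i .
\end{equation}
Here $N_i\ge0$ is $\pi_i/\sigma_C$ times the remainder in Lemma~\ref{basic}(d). The term $X_i\ge0$ is $\pi_i/\sigma_C$ times the sum of $w_e(y^0+z)$ over the external monomials with tail $i$. Finally $\zeta_i=\pi_i(H_i^C(y^C)-\lambda_C)/\sigma_C$. For admissible $t$ we have $|\zeta_i|\le\pi_i$, and $\sum_{i\in C}\zeta_i=0$.

\begin{lemma}\label{bounds}
Let $t$ be admissible and $\max_i\Phi_i(z)\le1$. Then $\osc z\le R$ for a moderate number $R\ge1$. On each class,
\[
\sum|\xi_i|\le4n,\quad \osc v\le\frac{0.004}{n},\quad \sum N_i\le0.016,\quad \sum X_i\le n+1,\quad \Phi_i\ge-4n-2 .
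\]
If $z'$ is at sup-distance $s\le1$ from $z$ in scaled coordinates, then $|z'_i-z_i|\le2s$ and $\Phi_i(z')\le\Phi_i(z)+O(ns)$.
\end{lemma}

\begin{proof}
We have $H_i(y^0+z)\le1+1/\pi_i$, so Lemma~\ref{basic}(b) gives $R$. By \eqref{expand}, $\xi_i\le1+2\pi_i$. The $\xi_i$ sum to zero on each class, whence $\sum|\xi_i|\le2(n+2)\le4n$. Lemmas~\ref{markov}(a) and~\ref{basic}(d), with $\sigma_C\le\eta\theta_C$, give
\begin{equation}\label{small}
\osc v\le n\eta\sum|\xi_i|,\qquad \sum N_i\le n\eta\Big(\sum|\xi_i|\Big)^2 .
\end{equation}
Summing \eqref{expand} over a class gives
\begin{equation}\label{sumX}
\sum X_i=1+\sum\Phi_i-\sum N_i .
\end{equation}
The displayed bounds follow.

Let $z'$ be at scaled distance $1$ from $z$. The first bound in \eqref{small}, applied to $z'-z$, gives $|z'_i-z_i|\le2$. At $z'$ we then have $\sum|\xi_i|\le5n$, $\sum N_i\le1$ and $\sum X_i\le e^4(n+1)$. So $\Phi_i(z')\le O(n)$. Linearity and convexity extend these bounds to $s<1$.
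\end{proof}

Hence, although $\sigma_C$ and $\pi_i$ may be doubly exponentially small, the functions $\Phi_i$ can be handled with polynomially many digits in scaled coordinates.

\begin{lemma}\label{solver}
There is a procedure that, for admissible $t$, uses $L^{O(1)}$ operations and either fails or returns a point $z$. If $t\ge\lambda$, it returns $z$ with $|\Phi_i(z)-\beta(t)|\le\delta$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $t\ge\lambda$. Then $\beta=\beta(t)\le0$, and the infimum is attained by Lemma~\ref{bounds}. Put $\gamma=\delta/(4R)$ and
\[
S=\{z:\ \Phi_i(z)\le\gamma z_i\text{ for all }i\}.
\]
This convex set is nonempty, closed and bounded below. It is stable under coordinatewise minimum, because $\Phi_i$ is nondecreasing in $z_j$ for $j\ne i$. So it has a least element $\hat z$. All constraints are tight at $\hat z$, since otherwise a coordinate could be lowered.

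Shift a minimizer of $\max_i\Phi_i$ so that its least coordinate is $\beta/\gamma$. It then lies in $S$, so $\Phi_i(\hat z)=\gamma\hat z_i\le\beta+\gamma R$. Lemma~\ref{bounds} therefore applies to $\hat z$. Since $\osc\hat z\le R$ and $\max_i\Phi_i(\hat z)\ge\beta$, we get
\begin{equation}\label{hat}
|\Phi_i(\hat z)-\beta|\le\delta/4\quad\text{for all }i.
\end{equation}
Also, the scaled coordinates of $\hat z$ lie in a known box of moderate size.

Put $\delta'=\delta/(100n)$. At the point $\hat z+\delta'/(2n)$ all constraints hold with margin $\gamma\delta'/(2n)$. By Lemma~\ref{bounds}, this point is the centre of a ball $B$ of moderate radius, in scaled coordinates, on which the constraints hold with half that margin and $\sum z_i\le\sum\hat z_i+0.9\,\delta'$. Enlarge the box so that it contains $B$.

Run the central-cut ellipsoid method \cite[\S3.2]{GLS} in scaled coordinates. If the current point lies outside the box or violates a constraint of $S$, cut with the corresponding gradient. Otherwise record the point and cut with the objective $\sum z_i$. We evaluate $\Phi$ at a rounded point, and record that point only if each constraint holds with margin $\gamma\varepsilon_1$. Gradients and the change of coordinates have controlled bounds. So, for $\varepsilon_1$ small enough, the margin on $B$ ensures that no constraint cut removes a point of $B$.

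After $L^{O(1)}$ steps the ellipsoid has smaller volume than $B$, so an objective cut has removed a point of $B$. The best recorded point $z$ then lies in $S$ and satisfies $\sum z_i\le\sum\hat z_i+\delta'$. As $\hat z$ is the least element of $S$,
\[
\hat z\le z\le\hat z+\delta',\qquad \Phi_i(z)\le\gamma z_i\le\Phi_i(\hat z)+\delta' .
\]

It remains to bound $\Phi_i(z)$ from below. Let $\hat\pi$ be the stationary vector of $Q^C$ at $y^0+\hat z$. By Lemmas~\ref{bounds} and~\ref{basic}(c), $\frac12\le\hat\pi_i/\pi_i\le2$. Apply the tangent inequality for $H_i$ at $y^0+\hat z$ and average with $\hat\pi$. The internal monomials cancel, and we are left with
\[
\sum_{i\in C}\frac{\hat\pi_i}{\pi_i}\big(\Phi_i(z)-\Phi_i(\hat z)\big)\ge-2\delta'\sum_{i\in C}X_i(\hat z)\ge-2(n+1)\delta' .
\]
Each difference is at most $\delta'$, so each is at least $-12n\delta'$. With \eqref{hat} this proves the lemma. If $t<\lambda$, we run the same number of steps and fail if no point was recorded.
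\end{proof}

\begin{lemma}\label{search}
In $L^{O(1)}$ operations one can find $t\in[\lambda,t_0]$ and $z$ such that $|\Phi_i(z)|\le4\delta$ for all $i$.
\end{lemma}

\begin{proof}
Put $t_k=\lambda_{\max}+(1+\delta)^{-k}(t_0-\lambda_{\max})$ for $k\ge0$. Call $k$ \emph{good} if $t_k$ is admissible and the procedure of Lemma~\ref{solver} returns a point with $\max_i\Phi_i\le0$. By \eqref{cw}, a good $k$ has $t_k\ge\lambda$. If $0$ is not good, then $-\delta<\beta(t_0)\le0$, and the point returned for $t_0$ will do.

Otherwise, note that $t_k$ is not admissible once $k$ exceeds a moderate bound. Bisection therefore finds a good $k$ such that $k+1$ is not good. Suppose that $\beta(t_k)<-3\delta$. Passing from $t_k$ to $t_{k+1}$ multiplies $\Phi_i$ by a factor at least $1$ and then adds at most $\delta$. So $\beta(t_{k+1})<-2\delta$. Then $t_{k+1}>\lambda$ by \eqref{cw}, and $k+1$ is good by Lemma~\ref{solver}, a contradiction. Hence $-3\delta\le\beta(t_k)\le0$, and we take $t=t_k$.
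\end{proof}

The next lemma supplies the combinatorial progress.

\begin{lemma}\label{merge}
Let $t,z$ be as in Lemma~\ref{search}, and put $y=y^0+z$. In $L^{O(1)}$ operations one can find a connected set $D$, which is a union of at least two classes, such that
\begin{equation}\label{ready}
\|H^D(y)-t\|_{\pi^D(y)}\le\tfrac1{10}\,\eta\,\theta^D(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the stationary vector of $Q(y)$, and call $F_e=\nu_{i(e)}w_e(y)$ the \emph{flow} of $e$. Let $f_C$ be the total flow of the external monomials with tail in $C$. Let $f>0$ be the largest flow of an external monomial.

We first describe $\nu$ on a class $C$. By \eqref{sumX}, $\frac12\le\sum_{i\in C}X_i\le2$. Put $\omega=\pi^C(y)$. By Lemmas~\ref{bounds} and~\ref{basic}(c), $\omega_i$ is within a factor $1.01$ of $\pi_i$, and $\theta^C(y)\ge\theta_C/2$.

Watch the chain with generator $Q(y)$ only while it is in $C$. The resulting chain has $\nu|_C$ as a stationary vector. Its generator is $Q^C(y)+Q'$, where $Q'$ is a generator whose rate out of $i$ is at most $\sigma_CX_i/\pi_i$. Therefore
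\[
\|\omega(Q^C(y)+Q')\|_1=\|\omega Q'\|_1\le5\sigma_C\le5\eta\theta_C .
\]
Lemma~\ref{markov}(b), with $\tau=\theta_C/2$, now gives
\[
\tfrac13\le\frac{\nu_i}{\nu(C)\pi_i}\le3\quad(i\in C),\qquad\text{and so}\qquad\tfrac16\le\frac{f_C}{\nu(C)\sigma_C}\le6 .
\]
(For a singleton these bounds are immediate.) We draw two consequences. First, $\nu_i|H_i(y)-t|\le12\,\delta\,\nu(C)\sigma_C\le72\,\delta f_C$, so
\begin{equation}\label{resid}
\sum_{i\in[n]}\nu_i|H_i(y)-t|\le72\,nm\,\delta f .
\end{equation}
Second, $C$ is connected by pairs $(i,j)$ such that
\begin{equation}\label{inside}
\nu_iq_{ij}^C(y)\ge\frac{\nu(C)\theta_C}4\ge\frac{\nu(C)\sigma_C}{4\eta}\ge f_C .
\end{equation}

By the pigeonhole principle, there is $\tau\in\{f/K,\ldots,f/K^m\}$ such that no external monomial has its flow in $(\tau/K,\tau]$. Call an external monomial \emph{heavy} if its flow exceeds $\tau$, and \emph{light} otherwise. For each heavy $e$, join the class of $i(e)$ to the classes that meet the support of $\alpha_e$. Let $D$ be the union of the classes in a component that contains the tail of a heavy monomial. It consists of at least two classes.

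Each class $C\subset D$ contains the tail of a heavy monomial or is entered by one. In the stationary chain the flow into $C$ equals the flow out of $C$, so $f_C\ge\tau/d$ in both cases. By \eqref{inside}, the pairs with $\nu_iq_{ij}^D(y)\ge\tau/d$ connect $D$.

A monomial whose tail or support meets $D$, but which is not internal to $D$, is light. Since $\nu Q(y)=0$, it follows that
\[
\|\nu|_D\,Q^D(y)\|_1\le\frac{2m\tau}K\le\frac{\tau}{4nd}.
\]
By Lemma~\ref{markov}(b), $D$ is connected and $\pi_i^D(y)$ is within a factor $2$ of $\nu_i/\nu(D)$. Hence $\theta^D(y)\ge\tau/(2d\,\nu(D))$. Using \eqref{resid} and $\delta f\le\tau/K$, we also get
\[
\|H^D(y)-t\|_{\pi^D(y)}\le\frac2{\nu(D)}\Big(72\,nm\,\delta f+\frac{m\tau}K\Big)\le\frac{146\,nm\,\tau}{K\,\nu(D)} .
\]
The ratio of this bound to $\theta^D(y)$ is at most $292\,nmd/K\le\eta/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
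Start from the frame of singletons. Given a frame, apply Lemmas~\ref{search} and~\ref{merge}, and put $\theta=\theta^D(y)$. By \eqref{ready}, the defect of $y|_D$ is at most $\eta/5$, and $\bar H^D(y)\ge t-\eta\theta/10$. So Lemma~\ref{newton} applies to $D$.

Suppose that $D\ne[n]$. Polynomially many Newton steps give a centre $y^D$ that satisfies the first condition in \eqref{frame}. Allowing for rounding, $\lambda_D\ge t-\eta\theta/5$ and $\theta_D\ge\theta/2$. Hence $t-\lambda_D\le\eta\theta_D$. Replace the classes contained in $D$ by $D$, and replace $t_0$ by $t$. Since $t\le t_0$, the other classes still satisfy \eqref{frame}. We have obtained a frame with fewer classes.

After at most $n-1$ rounds, $D=[n]$. The limit in Lemma~\ref{newton} then solves \eqref{eig}, so it equals $y^*$ up to a constant. Polynomially many Newton steps give a point $y$ with $\osc(y-y^*)\le\varepsilon/2$. Return $x=e^{y/d}$ and $\tilde\lambda=H_1(y)$. Both $d\cdot\dist(x,u)$ and $|\log(\tilde\lambda/\lambda)|$ are at most $\osc(y-y^*)$.
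\end{proof}

\section{Extension: nonnegative multilinear forms}\label{sec-ext}

Let $f(x_1,\ldots,x_k)=\sum f_{i_1\ldots i_k}x_{i_1,1}\cdots x_{i_k,k}$ have nonnegative coefficients. Assume that it is weakly irreducible in the sense of \cite{FGH}: the graph that joins indices occurring in a common monomial is connected. For rational exponents $p_j>1$, the positive singular vectors are the positive solutions of
\begin{equation}\label{sing}
\frac{\partial f}{\partial x_{i,j}}=\lambda x_{i,j}^{p_j-1},\qquad\|x_j\|_{p_j}=1 .
\end{equation}
There is exactly one when all $p_j\ge k$ \cite[Theorem 1.1]{FGH}, and more generally when $\sum_j1/p_j\le1$ \cite{GTH}. In this range $f$ is concave in the variables $x_{i,j}^{p_j}$, so $\lambda$ is the maximum of $f$ on the product of the unit spheres.

\begin{corol}
Suppose that $\sum_j1/p_j\le1$, and let $d$ be a common denominator of the $1/p_j$. Then $\lambda$ and the directions of the vectors in \eqref{sing} can be computed to accuracy $\varepsilon$ with a number of operations polynomial in the size of $f$, $\log d$, $\log\log\kappa$ and $\log\log(1/\varepsilon)$. For rational data, $\lambda$ can be compared with a rational number in polynomial time with an oracle for $\Pos$.
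\end{corol}

\begin{proof}
Put $a=1-\sum_j1/p_j$ and $z_{i,j}=x_{i,j}^{p_j}$. If $a>0$, introduce one more variable $z_0$. Let $g(z)=z_0^af(x)$, and consider the system
\[
z_0^a\,x_{i,j}\frac{\partial f}{\partial x_{i,j}}=\lambda z_{i,j},\qquad g(z)=\lambda z_0 .
\]
If $a=0$, omit $z_0$ and the last equation. The left-hand sides are homogeneous of degree one in $z$. In the variables $z^{1/d}$, this is a weakly irreducible system of the form \eqref{eig}. Summing over $i$ gives $\sum_iz_{i,j}=g(z)/\lambda$ for every $j$, and this number also equals $z_0$. Scaling it to $1$ gives \eqref{sing}. Now apply Theorems~\ref{main} and~\ref{exact}.
\end{proof}

For $k=2$ this covers the norm $\ell_p\to\ell_q$ of a nonnegative matrix with connected support, for rational $p\ge q>1$.

\section{Complexity aspects}\label{sec-comp}

We prove Theorem~\ref{exact}.

\begin{proof}[The upper bound]
Let $s$ be $\lambda-r$ or $u_i/u_j-r$. The set $\{s\}$ is defined by an existential formula with $n+1$ quantified real variables. The polynomials in this formula have degree at most $d+1$ and integer coefficients of some polynomially bounded bit size $b$. By quantifier elimination \cite[Theorem 14.16]{BPR}, $\{s\}$ has a quantifier-free description by integer polynomials with coefficients of bit size $b(d+1)^{O(n)}$. One of these polynomials is nonzero and vanishes at $s$. By Cauchy's root bound,
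\begin{equation}\label{sep}
s=0\quad\text{or}\quad|s|\ge2^{-2^q},
\end{equation}
where $q$ is a fixed polynomial in the input length. The numbers $\lambda$ and $u_i/u_j$ are controlled by Lemma~\ref{basic}(b). So Theorem~\ref{main}, with $\log\log(1/\varepsilon)$ polynomial in the input length, determines the sign of $s$ in polynomially many operations. A decision problem with binary input that is solved in this way lies in $\mathrm P^{\Pos}$ \cite{ABKM}.
\end{proof}

\begin{proof}[Hardness of the eigenvalue]
Let a straight-line program compute the integer $N$. Replacing $N$ by $2N-1$, we may assume that $N\ne0$. Arrange the program in layers $0,\ldots,h$. Layer $0$ holds $0$ and $1$. Each later layer consists either of sums and differences, or of products, of gates in the previous layer. Values are carried forward by adding $0$ or multiplying by $1$.

Replace the input $1$ by $\frac12$, and each operation $b'\pm b''$ by $(b'\pm b'')/2$. Every gate now has a value $b\in[-\frac12,\frac12]$. This is its original value times a positive factor that depends only on the layer. Represent $b$ by the two positive \emph{rails} $A^\pm=1\pm b$. The rails of $(b'+b'')/2$ are averages of rails of $b'$ and $b''$, and negation exchanges the two rails. The rails of $b'b''$ are
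\[
\tfrac12\big(A'^+A''^\pm+A'^-A''^\mp\big).
\]
Thus every rail in a layer $\ell\ge1$ is a sum of two terms $\frac12A'A''$, where each factor is a rail of layer $\ell-1$ or the constant $1$. The output rail $A^+_{\rm out}$ exceeds $1$ if $N>0$, and is less than $1$ if $N<0$.

We write the eigenproblem in the variables $z_i=x_i^2$, so that linear terms and geometric means $\sqrt{z_iz_j}$ are quadratic monomials in $x$. There is a variable $z_0$ that represents the constant $1$, and a variable $z_A$ for each rail. For each term $\frac12A'A''$ of a rail $A$ in layer $\ell\ge1$, introduce a chain of new variables with the equations
\begin{equation}\label{chain}
\lambda v_0=\sqrt{z_{A'}z_{A''}},\qquad\lambda v_l=\sqrt{z_Av_{l-1}}\quad(1\le l\le h-\ell).
\end{equation}
Set $\lambda z_A$ equal to half the sum of the last variables of its two chains. A rail $A\in\{\frac12,1,\frac32\}$ of layer $0$ has a single chain, which starts with $\lambda v_0=z_0$, and the equation $\lambda z_A=Av_h$. Close the system with $\lambda z_0=z_{A^+_{\rm out}}$, and keep only the variables reachable from $z_0$. The resulting map $P$ is weakly irreducible.

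Put $z_0=1$ and $z_A=A^{2^{h-\ell}}$, and define the chain variables by their equations with $\lambda=1$. With $s=2^{\ell-h}$, the last variable in \eqref{chain} equals
\[
z_A^{1-s}(z_{A'}z_{A''})^{s/2}=z_A\,\frac{A'A''}A .
\]
So at this point $y$ we have $H_i(y)=1$ for all $i\ne0$, and $H_0(y)=A^+_{\rm out}$. Lemma~\ref{basic}(a), applied to $(y,y^*)$ and to $(y^*,y)$, places $\lambda$ between two averages of the $H_i(y)$ with positive weights. Hence $\lambda>1$ if $N>0$, and $\lambda<1$ if $N<0$.
\end{proof}

\begin{proof}[Hardness of the eigenvector]
An \emph{attenuator} of length $j$ with input $z$ consists of variables $g,v_1,\ldots,v_j$ with the equations
\[
\lambda g=\tfrac12v_j,\qquad\lambda v_l=\sqrt{g\,v_{l-1}}\quad(1\le l\le j),\qquad\text{where }v_0=z.
\]
If $\lambda\ge1$, a positive solution satisfies $g\le\frac12g^{1-2^{-j}}z^{2^{-j}}$. That is, $g\le2^{-2^j}z$.

Let $\lambda_P$ be the eigenvalue of the map $P$ just constructed. By \eqref{sep}, $|\lambda_P-1|\ge\Delta:=2^{-2^q}$. Add a variable $z_a$ and two attenuators of length $q+2$: one with input $z_0$ and output $g$, the other with input $z_a$ and output $g'$. Impose $\lambda z_a=z_a+g$, and add $g'$ to the right-hand side of the equation for $z_0$. The new map is weakly irreducible. Its eigenvalue satisfies $\lambda>1$, by the equation for $z_a$, and $\lambda\ge\lambda_P$, by \eqref{cw}. At its eigenvector, $g\le\Delta z_0/4$ and $g'\le\Delta z_a/4$.

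If $N>0$, then $\Delta z_a\le(\lambda-1)z_a=g$, so $z_a\le z_0/4$. Suppose that $N<0$. At the new eigenvector, the functions $H_i$ of $P$ all equal $\lambda$, except that $H_0=\lambda-g'/z_0$. Lemma~\ref{basic}(a) gives $1-\Delta\ge\lambda_P\ge\lambda-g'/z_0$. Hence $g'\ge\Delta z_0$, and $z_a\ge4z_0$. Since $z=u^2$, the ratio $u_0/u_a$ is at least $2$ if $N>0$, and at most $\frac12$ if $N<0$.
\end{proof}

\section{Examples and remarks}\label{sec-ex}

We first exhibit a doubly exponentially small spectral gap. Take two variables with the equations $\lambda z_a=z_a+g$ and $\lambda z_b=z_b+g'$. Here $g$ and $g'$ are the outputs of attenuators of length $j$ with inputs $z_b$ and $z_a$. This is a weakly primitive quadratic map in $n=2j+4$ variables, with coefficients in $\{\frac12,1\}$. Put $\epsilon=2^{-2^j}$. Then $(\lambda-1)^2z_az_b=gg'\le\epsilon^2z_az_b$, so $0<\lambda-1\le\epsilon$.

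The linearization of $x\mapsto P(x)^{1/2}$ at $u$ is a multiple of a matrix similar to the stochastic matrix $S=I+Q(y^*)/\lambda$. The rows $a$ and $b$ of $I-S$ have $\ell_1$ norm at most $2\epsilon$, and the other rows have norm at most $2$. So each principal minor of order $n-1$ has modulus at most $2^{n-1}\epsilon$. The sum of these minors is the product of the numbers $1-s$, taken over the eigenvalues $s\ne1$ of $S$. One of these eigenvalues therefore satisfies
\[
|1-s|\le2(n\epsilon)^{1/(n-1)}=\exp(-2^{\Omega(n)}).
\]
The convergence rate in \cite[Corollary 5.2]{FGH} is thus doubly exponentially close to $1$, whereas Theorem~\ref{main} applies with polynomial cost.

Theorem~\ref{main} counts arithmetic operations, and the numbers it produces may have exponentially many digits. By Theorem~\ref{exact}, no algorithm can approximate the eigenvector with polynomially many bit operations unless $\Pos\in\mathrm P$.

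Homogeneity enters the proof through the fact that $Q(y)$ is a Markov generator. We do not know whether the same complexity bound holds for least fixed points of arbitrary polynomial maps with nonnegative coefficients \cite{EY}. Nor do our results cover the system \eqref{sing} when $\sum_j1/p_j>1$, where uniqueness can fail \cite[\S6]{FGH}.

\end{document}
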